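# A short proof of the domain theorem for weighted Ornstein–Uhlenbeck operators on convex subsets of Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona, Cappa and Ferrari studied the Neumann operator of a log-concave perturbation of a Gaussian measure on a convex set. They placed its domain between two second-order Sobolev spaces and identified it in special cases. We give a short proof that identifies the domain and its graph norm exactly, in all cases. It uses no Moreau–Yosida approximation, elliptic regularity theory, implicit function theorem or extension operator.

## 1. Setting and results

Let $X$ be a separable Banach space with a non-degenerate centred Gaussian measure $\mu$ and Cameron–Martin space $H$. Let $\hat h$ be the measurable linear functional attached to $h\in H$. We write $\nabla$ for the gradient along $H$, and $|\cdot|$ for the norm of $H$ or the Hilbert–Schmidt norm. We abbreviate $A[h]=\langle Ah,h\rangle$ and $\partial_\Phi g=\langle\nabla g,\Phi\rangle$.

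Let $\mathcal C$ be the space of $C_b^\infty$ functions of finitely many elements of $X^*$. A *cylindrical field* is a finite sum $\sum\varphi_ih_i$ with $\varphi_i\in\mathcal C$ and $h_i\in H$ orthonormal. We assume the following.

**(U)** $U:X\to\mathbb R\cup\{+\infty\}$ is convex and lower semicontinuous, and $U\in W^{2,t}(X,\mu)$ for some $t>3$.

**(G)** Either $\Omega=X$, or $\Omega=\{G\le0\}$ is closed and has positive measure. In the second case $G:X\to\mathbb R$ is convex and, for every $q\in(1,\infty)$, it is a precise (quasi-continuous) version of an element of $W^{3,q}(X,\mu)$, with $|\nabla G|^{-1}\in L^q(\Omega,\mu)$.

These are Hypotheses 1.1 and 1.2 of [ACF] without their pointwise differentiability conditions.

Put $\nu=e^{-U}\mu$ and $m=1_\Omega\nu$, and let $\|\cdot\|$ be the norm of $L^2(m)$. The spaces $W^{k,p}$ and $W^{1,p}(H)$ are the closures of $\mathcal C$ and of the cylindrical fields in the Sobolev norms of $m$. For $p=2$ we use the Hilbert norms. The operator of the form $\int\langle\nabla u,\nabla v\rangle\,dm$ on $W^{1,2}$ is
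$$L=-\nabla^*\nabla,\qquad \|u\|_{D(L)}^2=\|u\|^2+\|Lu\|^2 .$$

Let $\rho$ be the Feyel–de La Pradelle surface measure on $\Gamma=\{G=0\}$, and put
$$\sigma=e^{-U}\rho,\qquad N=\frac{\nabla G}{|\nabla G|},\qquad \mathrm{II}=\frac{\nabla^2G}{|\nabla G|}.$$
Values on $\Gamma$ are traces. If $\Omega=X$, set $\sigma=0$. A field $\Phi\in W^{1,2}(H)$ is *tangent* if $\langle\Phi,N\rangle=0$ $\sigma$-a.e. Define
$$Q(\Phi)=\int\big(|\Phi|^2+|\nabla\Phi|^2+\nabla^2U[\Phi]\big)\,dm+\int \mathrm{II}[\Phi]\,d\sigma\in[0,\infty].$$

### Previous results

Let $W^{2,2}_{U,N}$ be the space of $u\in W^{2,2}$ such that $\nabla u$ is tangent and
$$\|u\|_U^2:=\|u\|_{W^{2,2}}^2+\int\nabla^2U[\nabla u]\,dm<\infty .$$
Let $\mathcal Z(\Omega)$ be the space of cylindrical $C^2_b$ functions with tangent gradient. Let $Z^{2,2}_{U,N}$ be its completion for $\|u\|_Z^2=\|u\|^2+Q(\nabla u)$. The main theorem of Addona, Cappa and Ferrari [ACF, Theorem 6.1] states that
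$$Z^{2,2}_{U,N}\subseteq D(L)\subseteq W^{2,2}_{U,N},\qquad \|u\|_{D(L)}\le\|u\|_Z,\qquad \|u\|_U\le2\sqrt2\,\|u\|_{D(L)}.\tag{1}$$
The norm $\|\cdot\|_Z$ is the one used in their proof and written out in their §7.1. Their §2.7 omits the boundary integral, but (1) is false without it (Example A below).

They deduce $D(L)=W^{2,2}_{U,N}$ in these cases:

- on $X$ and on half-spaces, under density hypotheses (Theorems 1.3 and 1.4);
- on Neumann extension domains (Theorem 1.6);
- on half-spaces with $U=0$ (Theorem 1.7).

They leave the unit ball of a Hilbert space open.

Theirs is the only proof of (1) known to me. It rests on the maximal regularity theorems of Cappa and Ferrari [CF1, CF2], which follow work of Da Prato and Lunardi [DL1, DL2] and Cappa [C]. It adds a second-order analysis of Moreau–Yosida approximations, and a boundary identity obtained by constructing curves in $\Gamma$. The half-space theorem also uses a seven-term extension operator.

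### What is new

**Theorem 1.** *Assume (U) and (G). Then*
$$D(L)=\{u\in W^{2,2}:\ \nabla u\text{ is tangent and }Q(\nabla u)<\infty\},$$
*and $\|Lu\|^2=Q(\nabla u)$ for every $u\in D(L)$.*

**Corollary 2.**

1. *Statement (1) holds. The first inclusion is isometric, and $2\sqrt2$ can be replaced by $1$.*
2. *If $\Omega$ is $X$ or a half-space, then $D(L)=W^{2,2}_{U,N}$ and $\|u\|_{D(L)}=\|u\|_U$. No density hypothesis is needed.*
3. *If $\lambda>0$, $f\in L^2(m)$ and $u=(\lambda-L)^{-1}f$, then $\lambda^2\|u\|^2+2\lambda\|\nabla u\|^2+Q(\nabla u)=\|f\|^2$. This contains the estimates of [ACF, Theorem 5.1].*

Theorem 1 also covers the unit ball of an infinite-dimensional Hilbert space. Two observations make its proof short.

First, we prove the norm identity for vector fields, which can be truncated and cut off, unlike gradients. The boundary term is then a limit of the Hessian of the cutoff.

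Second, the identity reduces regularity to showing that $(1-L)^{-1}f$ lies in $W^{2,2}$ and has bounded gradient when $f\in\mathcal C$. For this it is enough to replace $U$ and $\Omega$ together by a smoothed maximum of finitely many affine functions. No derivative of these approximations has to converge.

Several ingredients are borrowed. The identity is a weighted form of Reilly's formula [R]. Versions on Wiener space appear in [S] and, for cylindrical tangent fields, in [ACF]. Taking weak limits of dimension-free estimates for smoothed convex potentials is the strategy of [DL1, DL2]. Log-sum-exp smoothing and gradient bounds by contraction of a stochastic flow are classical. Lemma 4(b) is a Hardy-type estimate for functions of zero trace; compare [AMM].

Section 3 proves Theorem 1 and Corollary 2, using no result of [ACF, CF1, CF2]. Section 4 treats the supplementary assertions of [ACF]. Two of these need correction, as Section 5 shows.

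## 2. Standard tools

**Integrability.** Since $U$ has a continuous affine minorant, $e^{-U}\in L^q(\mu)$ for all $q<\infty$. By Hölder's inequality, $\nabla U,\nabla^2U\in L^3(m)$. Likewise $G$, its first three derivatives and $|\nabla G|^{-1}$ lie in every $L^q(m)$. Convexity gives $\nabla^2U\ge0$ and $\nabla^2G\ge0$ [FU]. Since $\nabla G=0$ $\mu$-a.e. on $\{G=0\}$, we have $m(\Gamma)=0$.

**Integration by parts.** For a cylindrical field $\Phi=\sum\varphi_ih_i$ put
$$\operatorname{div}\Phi=\sum_i(\partial_i\varphi_i-\beta_i\varphi_i),\qquad \partial_i=\partial_{h_i},\quad \beta_i=\hat h_i+\partial_iU .$$
Gaussian integration by parts gives
$$\int\partial_\Phi g\,d\nu=-\int g\operatorname{div}\Phi\,d\nu,\qquad g\in W^{1,3}(X,\mu).\tag{2}$$

**Traces.** We quote from [CL] (for $U=0$) and [F] the trace theory that is needed to state the theorem. There is $p_0<2$ such that, for $p>p_0$, the gradient is closable in $L^p(m)$ and restriction to $\Gamma$ extends from $\mathcal C$ to a bounded map $W^{1,p}\to L^1(\sigma)$. The trace agrees with the restriction of a precise version, so $G$ has trace $0$. For $g\in\mathcal C$ and cylindrical $\Phi$,
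$$\int(\partial_\Phi g+g\operatorname{div}\Phi)\,dm=\int g\langle\Phi,N\rangle\,d\sigma .\tag{3}$$

(These references assume $|\nabla G|^{-1}\in L^q$ on both sides of $\Gamma$. Outside $\Omega$, convexity bounds $|\nabla G|^{-1}$ by $a^{-1}$ times the $H$-distance to $\{G\le-a\}$. For small $a>0$ this set has positive measure, so the distance has Gaussian tails.)

The trace bound extends to Hilbert-valued functions $F$, by applying it to $(\delta+|F|^2)^{1/2}$ and letting $\delta\to0$. By cylindrical approximation, the chain rule holds and commutes with traces. In particular traces preserve positivity, so $\mathrm{II}\ge0$ on $\Gamma$.

**Truncation.** Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
$$\tau_k(\xi)=\theta(|\xi|/k-2),\qquad T_k\xi=\tau_k(\xi)\,\xi .$$
The maps $T_k$ are smooth and bounded, have derivatives bounded uniformly in $k$, and fix the ball $|\xi|\le k$. They preserve cylindrical fields and tangent fields. Hence every bounded $\Phi\in W^{1,2}(H)$ is a limit in $W^{1,2}(H)$ of uniformly bounded cylindrical fields.

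Call a scalar or Hilbert-valued function *admissible* if it lies in $W^{1,p}\cap L^q(m)$ for all $p\in(p_0,2)$ and $q<\infty$. By truncation, it has cylindrical approximations converging in both norms. So products of admissible functions are admissible, and their traces multiply. The following are admissible:

- bounded elements of $W^{1,2}(H)$;
- $\nabla G$, $\nabla^2G$, and piecewise $C^1$ Lipschitz functions of $G$;
- $|\nabla G|^{-1}$, as the limit of $(\delta+|\nabla G|^2)^{-1/2}$.

In particular $|\mathrm{II}|\in L^1(\sigma)$, so **$Q$ is finite on bounded elements of $W^{1,2}(H)$**.

Finally, the Gaussian divergence is bounded from $W^{1,q}(X,\mu;H)$ to $L^q(\mu)$ for $1<q<\infty$ [B, §5.8]. We use this only for the fixed field $\nabla G$. It gives $\Lambda:=\operatorname{div}\nabla G\in L^3(m)$ and allows us to let $\Phi\to\nabla G$ in (3). Approximating $g$ as above, we obtain
$$\int\big(\langle\nabla g,\nabla G\rangle+g\Lambda\big)\,dm=\int g\,|\nabla G|\,d\sigma\qquad\text{for admissible }g.\tag{4}$$

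## 3. Proof of Theorem 1

### 3.1 Bochner's identity with a cutoff

Put $B(\Phi)=|\Phi|^2+\operatorname{tr}\big((\nabla\Phi)^2\big)+\nabla^2U[\Phi]$.

**Lemma 3.** *If $\Phi$ is cylindrical and $\eta\in W^{2,q}(X,\mu)$ for all $q<\infty$, then*
$$\int(\eta\operatorname{div}\Phi+2\partial_\Phi\eta)^2\,d\nu=\int\Big(\eta^2B(\Phi)+4(\partial_\Phi\eta)^2-\nabla^2(\eta^2)[\Phi]\Big)\,d\nu .\tag{5}$$

*Proof.* Let $w=\eta^2$ and $\Psi=\sum_i(\partial_\Phi\varphi_i)h_i$. Since $\partial_j\beta_i=\delta_{ij}+\partial_{ij}U$, the product rule gives
$$B(\Phi)=\operatorname{div}\Psi-\partial_\Phi\operatorname{div}\Phi,\qquad \partial_\Psi w=\partial_\Phi\partial_\Phi w-\nabla^2w[\Phi].$$
By (2),
$$\int w\operatorname{div}\Psi\,d\nu=-\int\partial_\Psi w\,d\nu=\int\big(\partial_\Phi w\,\operatorname{div}\Phi+\nabla^2w[\Phi]\big)\,d\nu,$$
$$-\int w\,\partial_\Phi\operatorname{div}\Phi\,d\nu=\int\big(w(\operatorname{div}\Phi)^2+\partial_\Phi w\,\operatorname{div}\Phi\big)\,d\nu .$$
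Add these, use $\partial_\Phi w=2\eta\,\partial_\Phi\eta$, and complete the square. ∎

### 3.2 The boundary layer

From now on, for $\varepsilon>0$,
$$\eta=\theta(G/\varepsilon),\qquad \chi_\varepsilon(s)=\theta(s/\varepsilon)^2,\qquad A_\varepsilon=\{-\varepsilon<G<0\}.$$
Thus $\eta^2=\chi_\varepsilon(G)$, and $\eta\to1$ $m$-a.e. as $\varepsilon\to0$. If $\Omega=X$, take $\eta=1$ and omit everything involving $G$.

**Lemma 4.** *As $\varepsilon\to0$:*

*(a) $-\int\chi_\varepsilon'(G)\,g\,dm\to\int g\,|\nabla G|^{-1}d\sigma$ for every admissible $g$;*

*(b) $\varepsilon^{-2}\int_{A_\varepsilon}(\partial_\Phi G)^2\,dm\to0$ for every bounded tangent $\Phi$.*

*Proof.* (a) Put $g_1=g|\nabla G|^{-2}$ and apply (4) to $(1-\eta^2)g_1$:
$$\int(1-\eta^2)\big(\langle\nabla g_1,\nabla G\rangle+g_1\Lambda\big)\,dm-\int\chi_\varepsilon'(G)\,g\,dm=\int g\,|\nabla G|^{-1}d\sigma .$$
The first integral tends to $0$ by dominated convergence.

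(b) The function $\psi=\langle\Phi,N\rangle$ is bounded, admissible and has trace $0$. Moreover
$$F:=2|\nabla\psi|+|\psi\Lambda|/|\nabla G|\in L^2(m).$$
Apply (4) to $(G+\varepsilon)_+\psi^2$. Since $\psi|\nabla G|=\partial_\Phi G$,
$$\int_{A_\varepsilon}(\partial_\Phi G)^2dm=-\int(G+\varepsilon)_+\big(2\psi\langle\nabla\psi,\nabla G\rangle+\psi^2\Lambda\big)\,dm\le\varepsilon\int_{A_\varepsilon}|\partial_\Phi G|\,F\,dm .$$
By Cauchy–Schwarz, $\varepsilon^{-2}\int_{A_\varepsilon}(\partial_\Phi G)^2dm\le\int_{A_\varepsilon}F^2dm\to0$. ∎

### 3.3 The identity for tangent fields

**Proposition 5.** *If $\Phi$ is tangent and $Q(\Phi)<\infty$, then $\Phi\in D(\nabla^*)$ and*
$$\|\nabla^*\Phi\|^2=R(\Phi):=\int B(\Phi)\,dm+\int\mathrm{II}[\Phi]\,d\sigma .$$

*Proof. Step 1: bounded fields, with $\varepsilon$ fixed.* Let $\Phi\in W^{1,2}(H)$ be bounded. Choose uniformly bounded cylindrical fields $\Phi_n\to\Phi$ in $W^{1,2}(H)$. Since $\eta$ and its derivatives vanish outside $\Omega$, we may replace $\nu$ by $m$ in (5). Also, (2) gives
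$$\nabla^*(\eta\Phi_n)=-\eta\operatorname{div}\Phi_n-\partial_{\Phi_n}\eta .$$
Apply (5) to $\Phi_n-\Phi_l$. The right side tends to $0$, by $W^{1,2}$ convergence for the term containing $\nabla(\Phi_n-\Phi_l)$ and by dominated convergence for the others. So $\nabla^*(\eta\Phi_n)$ is Cauchy in $L^2(m)$. Since $\nabla^*$ is closed, $\eta\Phi\in D(\nabla^*)$, and in the limit (5) becomes
$$\|\nabla^*(\eta\Phi)-\partial_\Phi\eta\|^2=\int\Big(\eta^2B(\Phi)-\chi_\varepsilon'(G)\,\nabla^2G[\Phi]+r_\varepsilon\,(\partial_\Phi G)^2\Big)\,dm .\tag{6}$$
Here $r_\varepsilon=4\varepsilon^{-2}\theta'(G/\varepsilon)^2-\chi_\varepsilon''(G)$, so $|r_\varepsilon|\le C\varepsilon^{-2}1_{A_\varepsilon}$.

*Step 2: bounded tangent fields.* Let $\varepsilon\to0$. By Lemma 4, the right side of (6) tends to $R(\Phi)$, and $\|\partial_\Phi\eta\|\to0$. Thus $\nabla^*(\eta\Phi)$ stays bounded while $\eta\Phi\to\Phi$ in $L^2$, which gives $\Phi\in D(\nabla^*)$. By the product rule,
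$$\nabla^*(\eta\Phi)=\eta\nabla^*\Phi-\partial_\Phi\eta\to\nabla^*\Phi\quad\text{in }L^2(m).$$
Hence $\|\nabla^*\Phi\|^2=R(\Phi)$.

*Step 3: the general case.* The fields $T_k\Phi$ are bounded and tangent. We have
$$\Phi-T_k\Phi=(1-\tau_k(\Phi))\,\Phi,\qquad |\nabla(\Phi-T_k\Phi)|\le C|\nabla\Phi|\,1_{\{|\Phi|>k\}} .$$
So $Q(\Phi-T_k\Phi)\to0$ by dominated convergence. The quadratic form $R$ satisfies $|R|\le Q$. By Step 2, $\nabla^*T_k\Phi$ is therefore Cauchy, and the identity passes to the limit. ∎

### 3.4 The resolvent on cylindrical data

**Proposition 6.** *If $f\in\mathcal C$, then $u=(1-L)^{-1}f$ lies in $W^{2,2}$, and $\nabla u$ is bounded and tangent.*

*Proof. Step 1: smoothing the potential.* Let $V=U$ on $\Omega$ and $V=+\infty$ elsewhere. This function is proper, convex and lower semicontinuous on a separable space. So it is the supremum of a sequence of continuous affine functions $\ell_k$. Put
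$$V_n=\frac1n\log\Big(\frac1n\sum_{k\le n}e^{n\ell_k}\Big),\qquad m_n=e^{-V_n}\mu .$$
Then
$$\max_{k\le n}\ell_k-\frac{\log n}{n}\le V_n\le V .$$
Hence $m_n\ge m$. By dominated convergence with majorant $e^{1-\ell_1}$, we have $m_n\to m$ in total variation.

*Step 2: the smooth problem.* Fix $n$. Write $V_n$ and $f$ as functions on $\mathbb R^d$, using coordinates in $X^*$ that are orthonormal in $L^2(\mu)$. The function $V_n$ is smooth and convex, and all its derivatives of positive order are bounded. With $W$ a Brownian motion, solve
$$dY_s=-(Y_s+\nabla V_n(Y_s))\,ds+\sqrt2\,dW_s,\qquad Y_0=y,$$
and set $u_n(y)=\int_0^\infty e^{-s}\,\mathbb Ef(Y_s)\,ds$.

The noise is additive, so $Y_s$ is smooth in $y$. Each derivative $J$ of $Y_s$ in $y$, of order $j\ge1$, solves pathwise
$$J'=-(I+\nabla^2V_n(Y_s))J+F .$$
Here $F=0$ if $j=1$. In general $F$ is a polynomial, with bounded coefficients, in the derivatives of orders $1,\dots,j-1$. Convexity gives $|J(s)|\le e^{-s}|J(0)|+\sup|F|$. By induction on $j$, each $J$ is bounded uniformly in $s$, $y$ and the path. Therefore
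$$u_n\in\mathcal C,\qquad |u_n|\le\|f\|_\infty,\qquad |\nabla u_n|\le\|\nabla f\|_\infty .$$
By the Markov property and Itô's formula, $u_n-\operatorname{div}_n\nabla u_n=f$, where $\operatorname{div}_n$ is defined with $V_n$ in place of $U$.

*Step 3: the limit.* Apply Lemma 3 with potential $V_n$, $\eta=1$ and $\Phi=\nabla u_n$:
$$\int|\nabla^2u_n|^2dm\le\int|\nabla^2u_n|^2dm_n\le\int(u_n-f)^2dm_n\le4\|f\|_\infty^2\,m_n(X).$$
So $(u_n)$ is bounded in $W^{2,2}$.

For $g\in\mathcal C$, the functions $(u_n-f)g+\langle\nabla u_n,\nabla g\rangle$ are uniformly bounded. By (2) they have $m_n$-integral zero, so their $m$-integrals tend to $0$. Every weak limit point of $(u_n)$ in $W^{2,2}$ thus solves $(1-L)u=f$. Hence $u\in W^{2,2}$ and $|\nabla u|\le\|\nabla f\|_\infty$.

*Step 4: tangency.* Test the equation for $u$ against $\eta^2g$, with $g\in\mathcal C$:
$$\int\eta^2\big((u-f)g+\langle\nabla u,\nabla g\rangle\big)\,dm=-\int\chi_\varepsilon'(G)\,g\,\langle\nabla u,\nabla G\rangle\,dm .$$
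As $\varepsilon\to0$, the left side tends to $0$, by the equation tested against $g$. By Lemma 4(a), the right side tends to $\int g\langle\nabla u,N\rangle\,d\sigma$. Since $\mathcal C$ determines finite signed Borel measures, $\nabla u$ is tangent. ∎

### 3.5 Conclusion

*Proof of Theorem 1.* Let $\mathcal D$ be the space on the right side of the theorem. For $u\in\mathcal D$ the Hessian is symmetric, so $R(\nabla u)=Q(\nabla u)$. Proposition 5 gives $\mathcal D\subseteq D(L)$ and $\|Lu\|^2=Q(\nabla u)$ on $\mathcal D$.

It follows that $\mathcal D$ is closed in $D(L)$. Indeed, a sequence in $\mathcal D$ that converges in graph norm converges in $W^{2,2}$. Tangency passes to the limit by continuity of the trace, and finiteness of $Q$ by Fatou's lemma.

Since $Q$ is finite on bounded fields, Proposition 6 gives $(1-L)^{-1}\mathcal C\subseteq\mathcal D$. This subspace is dense in $D(L)$, because $\mathcal C$ is dense in $L^2(m)$. Hence $\mathcal D=D(L)$. ∎

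*Proof of Corollary 2.* Elements of $\mathcal Z(\Omega)$ lie in $W^{2,2}$ by mollification and have bounded tangent gradients. So they belong to $D(L)$, with $\|u\|_{D(L)}=\|u\|_Z$. For every $u\in D(L)$,
$$\|u\|_{D(L)}^2=\|u\|_U^2+\int\mathrm{II}[\nabla u]\,d\sigma .\tag{7}$$
The last integral is nonnegative, which proves part 1. It vanishes when $\Omega$ is $X$ or $G$ is affine, which proves part 2. For part 3, expand $\|\lambda u-Lu\|^2$. ∎

## 4. The supplementary assertions of [ACF]

Following [ACF], call $\Omega$ a *Neumann extension domain* if there is a bounded linear extension operator $E$ from $W^{2,2}_{U,N}$ into the closure of $\mathcal C$ for the norm $\|\cdot\|_U$ on $X$. Given an orthonormal basis $(h_i)$ of $H$, let $\Pi_n$ be the projection onto the span of $h_1,\dots,h_n$, and put
$$S_nu=\sum_{i\le n}\big(\partial_{ii}u-(\hat h_i+\partial_iU)\,\partial_iu\big).$$

**Proposition 7.**

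*(a) On a Neumann extension domain, $D(L)=W^{2,2}_{U,N}$ and $\|u\|_U\le\|u\|_{D(L)}\le\|E\|\,\|u\|_U$.*

*(b) For every $\Omega$, every basis and every $u\in D(L)$, we have $S_nu\to Lu$ in $L^2$ on each set $\{G\le-\varepsilon,\ |\nabla u|\le k\}$, and hence in $m$-measure. If $\Omega=X$ and $\nabla^2U$ is bounded, the convergence holds in $L^2(m)$.*

*(c) Let $U=0$ and let $\Omega$ be a half-space. Then $S_nu\to Lu$ in $L^2(m)$ for every basis and every $u\in D(L)$, and $\mathcal Z(\Omega)$ is dense in $D(L)$.*

Part (c) and Corollary 2 together give all of [ACF, Theorem 1.7].

*Proof.* (a) Let $u\in W^{2,2}_{U,N}$, and choose $v_n\in\mathcal C$ converging to $Eu$. By Lemma 3 with $\eta=1$, the functions $\operatorname{div}\nabla v_n$ converge in $L^2(\nu)$ to some $F$, and
$$\int\big((Eu)^2+F^2\big)\,d\nu\le\|E\|^2\|u\|_U^2 .$$
Pass to the limit in (3) with $\Phi=\nabla v_n$. The boundary term tends to $0$ because $\nabla u$ is tangent. So $u\in D(L)$ and $Lu=F|_\Omega$. The converse is Corollary 2.

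(b) Formula (6) does not require tangency. Apply it to $(I-\Pi_n)T_k\nabla u$, which tends to $0$ boundedly and in $W^{1,2}(H)$. With $\zeta=\eta\,\tau_k(\nabla u)$, the product rule gives
$$\zeta\,(S_nu-Lu)-\langle\nabla\zeta,(I-\Pi_n)\nabla u\rangle=\nabla^*\big(\zeta(I-\Pi_n)\nabla u\big)\to0\quad\text{in }L^2(m).$$
The second term on the left tends to $0$ because $|\nabla\zeta||\nabla u|\in L^2(m)$. This proves the first claim. For the second, apply Proposition 5 to $(I-\Pi_n)\nabla u$.

(c) Normalise $G=s-r$, where $N$ is a constant unit vector and $s=\hat N\in X^*$. Split a cylindrical field as $\Phi=\Phi'+\psi N$ with $\Phi'\perp N$. Then
$$\operatorname{div}\Phi=\operatorname{div}\Phi'+\partial_N\psi-s\psi .$$
By (3) and Proposition 5, $\|\operatorname{div}\Phi'\|\le\|\Phi\|_{W^{1,2}}$. Formula (4), with $g=G\psi^2$ and $\Lambda=-s$, gives
$$\|G\psi\|^2\le\|\psi\|^2+\|G\psi\|\big(2\|\nabla\psi\|+|r|\,\|\psi\|\big).$$
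Thus $\|s\psi\|\le C_r\|\psi\|_{W^{1,2}}$, and $\operatorname{div}$ extends to a bounded map $W^{1,2}(H)\to L^2(m)$. So $S_nu=\operatorname{div}\Pi_n\nabla u$ converges in $L^2(m)$. By (b) its limit is $Lu$.

For density, it suffices to approximate $u=(1-L)^{-1}f$ in $W^{2,2}$ when $f\in\mathcal C$. Write $f$ in orthonormal coordinates $x_1=s,x_2,\dots,x_d$. Integrating out the other coordinates of a test function shows that $u$ is the solution of the same problem in $\mathbb R^d$. By Theorem 1, $\partial_1u=0$ on $\{x_1=r\}$.

The functions $\tau_k(x-re_1)u(x)$ satisfy the same condition, have compact support and converge to $u$. Their even reflections across $\{x_1=r\}$ lie in $H^2(\mathbb R^d)$. Mollifying these with a radial kernel gives approximations in $\mathcal Z(\Omega)$. ∎

## 5. Two corrections

In [ACF], Theorem 1.6 has the constant $1$ in place of $\|E\|$. Theorems 1.3, 1.4 and 1.6 assert that $S_nu\to Lu$ in $L^2(m)$ for every basis and general $U$. Both assertions are false, which explains the form of Proposition 7.

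**Example A: the boundary term cannot be dropped.** Take the standard Gaussian measure on $\mathbb R^2$, $U=0$ and $G(x,y)=\gamma(x)-y$. Here $\gamma$ is smooth and convex, with $\gamma(x)=|x|$ for $|x|\ge1$.

This is a Neumann extension domain. Indeed, split $u$ with a radial cutoff equal to $1$ on the disc of radius $2$. The compactly supported part extends classically. The other part extends by even reflections in the lines $y=\pm x$, which preserve $\mu$.

Choose $u\in C_c^\infty(\mathbb R^2)$ constant along normals near $\Gamma$, with nonzero tangential derivative at a point where $\gamma''>0$. Then $u\in\mathcal Z(\Omega)$, and (7) gives $\|u\|_{D(L)}>\|u\|_U$.

**Example B: the series need not converge in $L^2$.** Let $\dim H=\infty$, and let $x=\hat e_1$, $y=\hat e_2$, $z=\hat e_3$ be orthonormal elements of $X^*$. Let $\Omega$ be $X$ or $\{z\le0\}$. Take a smooth nondecreasing $\kappa$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $a_k=2^{6^k}$ and define $U=P(x)$ by
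$$P(0)=0,\qquad P'(x)=\sum_{k\ge1}a_k^5\,\kappa\big(a_k^5(x-a_k)\big).$$
The function $P$ is smooth and convex, and $P'$, $P''$ have polynomial growth. Put $\varrho=e^{-P-x^2/2}$, $b=x+P'$, and
$$w=\sum_kw_k,\qquad w_k(x)=a_k^{-2}\varrho(a_k)^{-1/2}\,\kappa\big(1+a_k(x-a_k)\big).$$

The derivative $w_k'$ is supported in $[a_k-a_k^{-1},a_k]$. There $P''=0$ and $b\le2a_k$, so $\varrho\le e^2\varrho(a_k)$. Also $\int_{a_k}^\infty\varrho\le\varrho(a_k)$. Hence $\|w_k(x)y\|_{W^{2,2}}^2\le C/a_k$ and $P''w'=0$. By Theorem 1, $u=w(x)y\in D(L)$.

On $[a_k+a_k^{-5},a_k+2a_k^{-5}]$ we have $b\ge a_k^5$ and $\varrho\ge e^{-6}\varrho(a_k)$. This interval contributes at least $e^{-6}a_k$ to $\int b^2w^2\varrho\,dx$. So $bw\notin L^2(m)$.

Choose a basis with $\langle e_1,h_n\rangle\langle e_2,h_n\rangle\ne0$ for all $n$. Then $p_n=\langle\Pi_ne_1,e_2\rangle$ is nonzero for infinitely many $n$. Averaging $S_nu$ over all variables except $x$ gives
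$$p_n(w'-bw)+c_nw$$
for some constant $c_n$. Thus $S_nu\notin L^2(m)$ for infinitely many $n$.

It remains to check the density and extension hypotheses of [ACF]. Run Step 2 of Proposition 6 with $V_n$ obtained by keeping the first $n$ terms of $P'$. This gives $u_n\in\mathcal C$ with
$$u_n-\operatorname{div}\nabla u_n=f+(P'-V_n')\,\partial_{e_1}u_n\to f\quad\text{in }L^2(\nu).$$
So $\mathcal C$ is a core when $\Omega=X$. If $f$ is even in $z$, so is $u_n$. Hence on $\{z\le0\}$ the even elements of $\mathcal C$, which lie in $\mathcal Z(\Omega)$, form a core. By Corollary 2 the density hypotheses hold, and even reflection is a Neumann extension operator.
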